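# FOCUSING OF SHEARING STRING CONGRUENCES IN THE PRESENCE OF AN ANTISYMMETRIC TENSOR FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalised Raychaudhuri equations for strings in a Kalb–Ramond field have so far been reduced to a focusing problem only under strong restrictions on the shear and the flux. We write them, for an arbitrary closed flux $H$ in any dimension, as two matrix Riccati equations along the null directions of the worldsheet. We then prove a focusing theorem which allows arbitrary shear. Suppose that one null component of the rotation equals half the corresponding projection of $H$, and that the tidal matrix is non-negative. A converging segment of string then develops a focal point in its domain of dependence once its integrated convergence reaches a sharp threshold. The convergence is measured by the geometric mean of the principal rates, and this cannot be replaced by the expansion. Extensions cover closed strings, tidal matrices of either sign, and more general rotation.

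PACS numbers: 11.27.+d, 11.10.Kk, 04.20.Dw

## I. INTRODUCTION

The Raychaudhuri equation leads to the singularity theorems of General Relativity because the shear enters it with a definite sign [1]. One can discard the shear and still conclude that an irrotational, converging family of geodesics must focus.

Capovilla and Guven [2] obtained the corresponding equations for timelike Nambu–Goto worldsheets, and covariant versions were given by Carter [3] and Zafiris [4]. The square of the shear is now formed with the Lorentzian metric of the worldsheet and has no sign. Capovilla and Guven remarked that, in the absence of such signs, they did not see how to carry over the focusing argument.

Kar [5] included a Kalb–Ramond field whose strength $H$ has vanishing normal derivatives. On setting the shear to zero and identifying the rotation with projections of $H$, he arrived at a scalar equation for the expansion. For $H=0$, with neither shear nor rotation, he later obtained a focusing theorem [6] from an oscillation theorem of Pagan and Stocks. It requires monotonicity conditions on the curvature term and gives no bound on the focal time. Cho and Hong [7] allowed shear, but assumed that its temporal part dominates its spatial part, which imposes the missing sign.

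Is there a focusing theorem which assumes nothing about the shear? We show here that there is. Along a null direction of the worldsheet, the deformation matrix belonging to the other null direction obeys a linear equation. This equation preserves negativity, and its effect on the determinant depends only on the transverse volume. The result is the criterion

$$\int_C\rho\,\kappa\,d\ell\ \ge\ 2\rho(p).$$

Here $C$ is a segment of string with left end $p$, $\rho^{N-2}$ is the transverse volume element, and $\kappa$ is the geometric mean of the principal rates of convergence in the right-moving null direction. The precise statement is Theorem 1. It holds for any closed $H$ and contains the shear-free situation of [5] as its case of equality. A hypothesis involving the rotation remains, and it is imposed on a region rather than on initial data alone.

Section II fixes the notation. Section III derives the equations and discusses special cases. The focusing theorems are proved in Section IV and tested on examples in Section V. Section VI contains some closing remarks.

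## II. BACKGROUND

Spacetime has dimension $N$, metric $g$ of signature $(-,+,\dots,+)$ and Levi-Civita connection $\nabla$. We put $k=N-2$.

A congruence is a smooth $k$-parameter family $x(u,v;y^A)$ of regular timelike worldsheets, each given in null coordinates $u=\tau+\sigma$, $v=\tau-\sigma$. Our statements concern one member $W$ of the family. We write $\partial_+=\partial_u$ and $\partial_-=\partial_v$. The future-directed null tangents are $l_\pm=\partial_\pm x$, and $\mu=-g(l_+,l_-)>0$. The symbol $\perp$ denotes normal projection, and $n^i$ is an orthonormal normal frame.

The separation vectors $(\partial x/\partial y^A)^\perp$ form the columns of a $k\times k$ matrix $A$. We set

$$\rho=|\det A|^{1/k}.$$

A *focal point* is a point where $\rho=0$. Elsewhere the family is locally a foliation, and $l_\pm$ are commuting vector fields. The null components of the deformation tensor of [2] are

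$$J_\pm^{ij}=g(\nabla_{n^i}l_\pm,n^j)=\Theta_\pm^{ij}+\Lambda_\pm^{ij},\qquad \Theta_\pm^{ij}=\Sigma_\pm^{ij}+\frac{\theta_\pm}{k}\delta^{ij}.\tag{1}$$

Here $\theta_\pm$ is the expansion, $\Sigma_\pm$ the shear and $\Lambda_\pm$ the rotation. We also put $K_\pm=(\nabla_{l_\pm}l_\pm)^\perp$.

It is well known that a Kalb–Ramond field acts on strings as a torsion [8]. Define $T$ by $g(T(X,Y),Z)=H(X,Y,Z)$, and introduce the two metric connections

$$\nabla^\pm_XY=\nabla_XY\pm\tfrac12T(X,Y),\qquad \nabla^+_XY-\nabla^-_YX=[X,Y].\tag{2}$$

Their curvatures are $R^\pm(X,Y)=[\nabla^\pm_X,\nabla^\pm_Y]-\nabla^\pm_{[X,Y]}$. Since $dH=0$, they satisfy [8,9]

$$g(R^+(X,Y)Z,U)=g(R^-(Z,U)X,Y).\tag{3}$$

For a non-negative symmetric $k\times k$ matrix $M$ we write $\langle M\rangle=(\det M)^{1/k}$. We shall use Minkowski's determinant inequality and the inequality of the means [10]:

$$\langle M_1+M_2\rangle\ge\langle M_1\rangle+\langle M_2\rangle,\qquad \langle M\rangle\le\frac1k\operatorname{tr}M.\tag{4}$$

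By homogeneity and continuity the first of these extends from sums to integrals.

## III. STRINGS IN A GENERAL KALB–RAMOND FIELD

With $H$ normalised as in the field equation of [5], and a choice of orientation, the string equation takes the two equivalent forms

$$\nabla^+_{l_-}l_+=0,\qquad \nabla^-_{l_+}l_-=0.\tag{5}$$

This suggests the following definitions for a normal vector field $\phi$:

$$D_\pm\phi=(\nabla^\mp_{l_\pm}\phi)^\perp,\qquad \hat J_\pm\phi=(\nabla^\pm_\phi l_\pm)^\perp.$$

The connection $D$ preserves the normal metric. Put $H_\pm^{ij}=H(l_\pm,n^i,n^j)$. Then $g(\hat J_\pm n^i,n^j)=\Theta_\pm^{ij}+\hat\Lambda_\pm^{ij}$, where

$$\hat\Lambda_\pm^{ij}=\Lambda_\pm^{ij}\mp\tfrac12H_\pm^{ij}.\tag{6}$$

From now on $\Theta_\pm$ and $\hat\Lambda_\pm$ denote the symmetric and antisymmetric parts of the operator $\hat J_\pm$.

By (2), $[l_\pm,\phi]^\perp=D_\pm\phi-\hat J_\pm\phi$. The left side vanishes for a separation vector, so

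$$D_\pm A=\hat J_\pm A,\qquad \partial_\pm\ln\rho=\theta_\pm/k.\tag{7}$$

We now derive the evolution equation. For any normal field $\phi$, Eq. (5) and the definition of curvature give

$$\nabla^+_{l_-}\nabla^+_\phi l_+=-R^+(\phi,l_-)l_++\nabla^+_{[l_-,\phi]}l_+.\tag{8}$$

The vector $\nabla^+_\phi l_+$ is orthogonal to $l_+$, so it equals $\hat J_+\phi$ plus a multiple of $l_+$. By (5), the normal part of the left side of (8) is therefore $D_-(\hat J_+\phi)$.

On the right side we use $g([l_-,\phi],l_-)=-g(K_-,\phi)$, which gives

$$[l_-,\phi]=D_-\phi-\hat J_-\phi+\mu^{-1}g(K_-,\phi)\,l_++c\,l_-$$

for some function $c$. The last term does not contribute to (8), again by (5). The normal part of (8) is thus the first of the equations

$$D_-\hat J_++\hat J_+\hat J_-+\mathcal R=0,\qquad D_+\hat J_-+\hat J_-\hat J_++\mathcal R^T=0,\tag{9}$$

where the *tidal matrix* is

$$\mathcal R\phi=\big(R^+(\phi,l_-)l_+\big)^\perp-\mu^{-1}g(K_-,\phi)\,K_+.\tag{10}$$

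The second equation follows on interchanging $+$ and $-$. Equation (3) shows that this interchange turns $\mathcal R$ into its transpose.

Equations (9) are the full set of generalised Raychaudhuri equations, with no restriction on the derivatives of $H$. The matrix $\mathcal R$ depends only on the background and on the single worldsheet $W$. We denote its symmetric part by $S$. In terms of $A$ the equations read

$$D_-D_+A=-\mathcal RA,\qquad D_+D_-A=-\mathcal R^TA.\tag{11}$$

This is the normal part of the familiar fluctuation equation of the sigma model with torsion [8]. The trace of (9) is

$$\partial_+\partial_-\rho+\frac{\rho}{k}\operatorname{tr}\big(\Sigma_+\Sigma_-+\hat\Lambda_+\hat\Lambda_-+\mathcal R\big)=0.\tag{12}$$

The indefinite term $\operatorname{tr}\Sigma_+\Sigma_-$ is the obstacle mentioned in the Introduction.

Let us consider some special cases. We call the rotation *locked* in the $+$ direction if $\hat\Lambda_+=0$, and similarly for the $-$ direction. Locking in both directions means

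$$\Lambda_\tau^{ij}=\tfrac12H_\sigma^{ij},\qquad \Lambda_\sigma^{ij}=\tfrac12H_\tau^{ij}.\tag{13}$$

Up to orientation, the identification made in [5] is twice this, namely $\hat\Lambda_\pm=\pm\frac12H_\pm$. That choice gives the same value of $\hat\Lambda_+\hat\Lambda_-$ as $\Lambda_\pm=0$, which explains the cancellation found there.

It is (13) which plays the role of vanishing vorticity. To see this, let $\alpha$ be the area form of the leaves, with $\alpha(l_+,l_-)=\mu$ and $\alpha(n^i,\cdot)=0$. We have $g([n^i,n^j],l_\pm)=-2\Lambda_\pm^{ij}$ and $d\alpha(l_+,l_-,n^i)=2g(\nabla_{l_+}l_-,n^i)$. It follows that

$$(d\alpha-H)(l_\pm,n^i,n^j)=\pm2\hat\Lambda_\pm^{ij},\qquad (d\alpha-H)(l_+,l_-,n^i)=2g(\nabla^-_{l_+}l_-,n^i).\tag{14}$$

The string equation together with $\hat\Lambda_+=0$ thus says that $l_+$ annihilates $d\alpha-H$. For $H=0$, Eq. (13) says that the normal spaces are integrable. Also, *every* foliation by timelike surfaces, whatever its shear, is a string congruence obeying (13) for the flux $H=d\alpha$.

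Next suppose that (13) holds and the shear vanishes. Then $\hat J_\pm$ are multiples of the identity, and (9) forces $\mathcal R=s\mathbb 1$ for some function $s$.

Conversely, let $\mathcal R=s\mathbb 1$. By (11), $D$ is flat, and in a parallel frame each entry of $A$ obeys $\partial_+\partial_-A+sA=0$. If the data on a spacelike segment are shear-free and obey (13), then $A$ and $\partial_\tau A$ are scalar multiples of one constant matrix there. By uniqueness $A$ remains such a multiple. An isotropic tidal matrix is therefore necessary and sufficient for this reduction to persist up to the first focal point. We now dispense with the reduction.

## IV. FOCUSING IN THE PRESENCE OF SHEAR

Instead of the trace of (9), we take its symmetric part:

$$D_-\Theta_++\tfrac12\big(\Theta_+\hat J_-+\hat J_-^T\Theta_+\big)=-Q_+,\tag{15}$$

$$Q_+=S+\tfrac12\big(\hat\Lambda_+\hat J_--\hat J_-^T\hat\Lambda_+\big).\tag{16}$$

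We define $Q_-$ by interchanging $+$ and $-$. The matrix $Q_+$ combines curvature and rotation, as $R_{\mu\nu}u^\mu u^\nu-2\omega^2$ does for geodesics. Two cases should be kept in mind.

* If $\hat\Lambda_+=0$, then $Q_+=S$, whatever the shear.
* If the shear vanishes, then (15) shows that $Q_+=s\mathbb 1$, where $s$ is the coefficient of $\rho$ in (12). This holds whatever the rotation, and so covers the case treated in [5].

Let $C$ be a spacelike segment of $W$ containing no focal point. We choose the null coordinates so that $C$ is $\{v=-u,\ 0\le u\le L\}$. Its future domain of dependence is the triangle

$$\Delta=\{u\le L,\ v\le0,\ u+v\ge0\},$$

which we assume to lie in $W$. The edge $v=0$ runs from the left end $p=(0,0)$ of $C$ to the apex $q=(L,0)$.

Assume that $\Delta$ contains no focal point, that $\Theta_+\le0$ on $C$, and that $Q_+\ge0$ on $\Delta$. Fix $u$ and follow the null line which leaves $C$ at $(u,-u)$ in the direction $l_-$. A subscript $0$ denotes a value at that starting point. Define $P$ along the line by

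$$D_-P=\tfrac12\hat J_-P,\qquad P_0=\mathbb 1.$$

A transformation of this kind is standard for ordinary Riccati equations [11]. Equations (15) and (7) give

$$\partial_-(P^T\Theta_+P)=-P^TQ_+P,\qquad |\det P|^{2/k}=\rho/\rho_0.\tag{17}$$

Integrating the first of these,

$$-P^T\Theta_+P=-\Theta_{+0}+\int_{-u}^{v}P^TQ_+P\,dv'.\tag{18}$$

Both terms on the right are non-negative. Hence $\Theta_+\le0$ throughout $\Delta$.

We have no control over $P$ itself, since it contains the shear and rotation of $\hat J_-$. Its determinant, however, is known from (17). Applying Minkowski's inequality to (18) and multiplying by $\rho_0$, we obtain

$$\rho\,\langle-\Theta_+\rangle\ \ge\ \rho_0\langle-\Theta_{+0}\rangle+\int_{-u}^{v}\rho\,\langle Q_+\rangle\,dv'.\tag{19}$$

On the other hand, (7) and the inequality of the means give

$$-\partial_+\rho=\frac{\rho}{k}\operatorname{tr}(-\Theta_+)\ \ge\ \rho\,\langle-\Theta_+\rangle.\tag{20}$$

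We combine (19) and (20) on the edge $v=0$ and integrate from $p$ to $q$:

$$\rho(q)+\int_C\rho\,\langle-\Theta_+\rangle\,du+\iint_\Delta\rho\,\langle Q_+\rangle\,du\,dv\ \le\ \rho(p).\tag{21}$$

If the shear vanishes, every step is an equality and (21) is d'Alembert's formula for (12). Shear can only make it an inequality, and in the direction which favours focusing.

To express the boundary term invariantly, let $\ell$ be proper length along $C$. Let $E_\sigma$ be the unit tangent of $C$, and $E_\tau$ its future unit normal in $W$. On $C$ we have $l_+=\frac12(d\ell/du)(E_\tau+E_\sigma)$. Therefore $\langle-\Theta_+\rangle\,du=\frac12\kappa\,d\ell$, where $\kappa$ is the geometric mean of the $k$ principal rates of convergence along $E_\tau+E_\sigma$. Since $\rho(q)>0$ in (21), we have proved the following.

**Theorem 1.** *Let $H$ be any closed three-form. Suppose that $\Theta_+\le0$ on $C$ and that $Q_+\ge0$ at all non-focal points of $\Delta$. Then either $\Delta$ contains a focal point or (21) holds. In particular, $\Delta$ contains a focal point whenever*

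$$\int_C\rho\,\kappa\,d\ell\ \ge\ 2\rho(p).\tag{22}$$

*If $\Lambda_+^{ij}=\frac12H_+^{ij}$ on $\Delta$, the condition on $Q_+$ is simply $S\ge0$. Nothing is then assumed about $\Sigma_+$ beyond the initial convergence, and nothing about $\Sigma_-$ or $\Lambda_-$.*

There is a mirror statement with $+$ and $-$ interchanged. When $\rho$ is constant along $C$, the criterion reads $\int_C\kappa\,d\ell\ge2$.

For closed strings the same inequalities bound the focal time. Let $\rho$ and $\Theta_+$ be periodic in $\sigma$, and let $\sigma$ be proper length at $\tau=0$. Suppose that $\Theta_+\le0$ at $\tau=0$, that $Q_+\ge0$, and that $\langle Q_+\rangle\ge m^2/4$ for a constant $m\ge0$. Put

$$I(\tau)=\oint\rho\,d\sigma,\qquad \bar\kappa=\frac1{I(0)}\oint_{\tau=0}\rho\,\kappa\,d\sigma,\qquad Z(\tau)=\bar\kappa I(0)+m^2\!\int_0^\tau I\,d\tau'.$$

Along a line of constant $u$ we have $dv=2\,d\tau$. Before the first focal point, integration of (19) around the string therefore gives $2\oint\rho\langle-\Theta_+\rangle\,d\sigma\ge Z$. Since $2\partial_+=\partial_\tau+\partial_\sigma$, Eq. (20) then gives $I'\le-Z$. The ratio $r=Z/I$ obeys

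$$r'\ge m^2+r^2,\qquad r(0)=\bar\kappa,$$

and cannot remain finite up to the blow-up time of the corresponding equation.

**Theorem 2.** *Under these assumptions a congruence of closed strings, as long as it consists of regular worldsheets, has a focal point no later than*

$$\tau_*=\frac1m\arctan\frac m{\bar\kappa}.\tag{23}$$

*For $m=0$ and $\bar\kappa>0$ this means $\tau_*=1/\bar\kappa$. For $\bar\kappa=0$ and $m>0$ it means $\tau_*=\pi/2m$.*

For isotropic convergence $\kappa=|\theta|/k$, so the case $m=0$ has the form of the classical bound $k/|\theta|$.

The sign condition on $Q_+$ can be removed if the congruence converges in both null directions. Let $s$ be a function of either sign, with $Q_\pm\ge s\mathbb 1$. Let $f$ solve $\partial_+\partial_-f+sf=0$. We suppose that $f>0$ on $C$, and that $\partial_\pm f\le0$ up to the first time at which $f$ vanishes in $\Delta$. Set

$$Y_\pm=\Theta_\pm-(\partial_\pm\ln f)\mathbb 1.$$

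Substitution in (15) gives

$$D_-Y_++\tfrac12\big(Y_+\hat J_-+\hat J_-^TY_+\big)=-(Q_+-s\mathbb 1)+|\partial_+\ln f|\,Y_-,\tag{24}$$

together with the mirror equation.

Suppose that $Y_\pm\le0$ on $C$. Consider a region $\Delta\cap\{\tau\le\tau_1\}$ on which $\rho$ and $f$ are positive. Let $\zeta(\tau)$ be the largest eigenvalue of $Y_+$ or $Y_-$ on the slice at time $\tau$, or zero if that is larger. Integrating (24) as in (18), we find

$$P^TY_+P\ \le\ \int_{-u}^v|\partial_+\ln f|\,P^TY_-P\,dv',$$

and likewise with $+$ and $-$ interchanged. The matrices $P^{\pm1}$ and the functions $\partial_\pm\ln f$ are bounded on this compact region. Hence $\zeta(\tau)\le\text{const}\cdot\int_0^\tau\zeta\,d\tau'$, and Gronwall's lemma gives $\zeta=0$.

Thus $Y_\pm\le0$. By (7), $\rho/f$ cannot increase along future causal curves, so $f$ cannot vanish while $\rho$ stays positive.

**Theorem 3.** *Let $s$ and $f$ be as above, and let $\Theta_\pm\le(\partial_\pm\ln f)\mathbb 1$ on $C$. These inequalities persist until the first focal point in $\Delta$. If $f$ has a zero in $\Delta$, a focal point occurs no later than the first such zero.*

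For example, suppose that (13) holds, so that $Q_\pm=S$. Choose $m>0$ with $S\ge-(m^2/4)\mathbb 1$ on $\Delta$, which is always possible by compactness. Let $\Theta_\pm\le-(\kappa_0/2)\mathbb 1$ on $C$, with $\kappa_0>m$. The choice $f=\cosh m\tau-(\kappa_0/m)\sinh m\tau$ gives a focal point by the time

$$\tau_*=\frac1m\operatorname{artanh}\frac m{\kappa_0},\tag{25}$$

provided $L\ge2\tau_*$. No energy condition is needed here.

Finally, we relax the locking of the rotation in a different way. In fluid mechanics, a flow is said to swirl where its velocity gradient has complex eigenvalues [12]. Let us bound the swirl by assuming that, for some $0\le\beta<\pi/2$, the eigenvalues $\lambda$ of $\hat J_+$ satisfy

$$|\operatorname{Im}\lambda|\le\tan\beta\,|\operatorname{Re}\lambda|\tag{26}$$

at the non-focal points of $\Delta$. We assume also that

$$\operatorname{tr}\big(\hat J_+^{-1}\mathcal R\big)\le0\quad\text{wherever all }\operatorname{Re}\lambda<0.\tag{27}$$

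Condition (27) is automatic if $\mathcal R=s\mathbb 1$ with $s\ge0$.

Suppose that $\Delta$ has no focal point and that all $\operatorname{Re}\lambda<0$ on $C$. Put $w=\rho\,|\det\hat J_+|^{1/k}$. Along a line of constant $u$, and as long as all $\operatorname{Re}\lambda<0$, Eqs. (7) and (9) give

$$\partial_-\ln w=-\frac1k\operatorname{tr}\big(\hat J_+^{-1}\mathcal R\big)\ \ge\ 0.$$

By (26), an eigenvalue can reach the imaginary axis only at $\lambda=0$. This is excluded because $w\ge w_0>0$. All eigenvalues therefore stay in the left half-plane, and

$$-\partial_+\rho=\frac\rho k\sum|\operatorname{Re}\lambda|\ \ge\ w\cos\beta\ \ge\ w_0\cos\beta.$$

Integration from $p$ to $q$ gives the last of our results.

**Theorem 4.** *Assume (26) and (27), and let all eigenvalues of $\hat J_+$ have negative real part on $C$. Then $\Delta$ contains a focal point whenever*

$$\cos\beta\int_C\rho\,|\det\hat J_+|^{1/k}\,du\ \ge\ \rho(p).\tag{28}$$

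No component of the shear or the rotation is fixed by an equality here. When the eigenvalues are real, the threshold has the same constant as in Theorem 1.

## V. EXAMPLES

We first show that the constant in (22) is sharp, even when $H\ne0$. Take a Lie group with a bi-invariant Lorentzian metric, and let $T(X,Y)=-[X,Y]$ on left-invariant fields. Left-invariant fields are then $\nabla^+$-parallel, and right-invariant fields are $\nabla^-$-parallel. Any two null curves give a solution $x=g_1(v)g_2(u)$ of (5).

Let $W$ be $x=e^{vb}e^{ua}$, where $a$ and $b$ are future null and $g(a,b)=-\frac12$. Then $K_\pm=0$ and $R^\pm=0$, so $\mathcal R=0$. If $e_i$ is an orthonormal basis of the complement of $a$ and $b$, the frame $n^i=e^{vb}e_ie^{ua}$ is $D$-parallel.

We may vary $g_2(0)$ freely, and $g_2^{-1}\partial_ug_2$ freely within the null cone. In this way $(\partial_yg_2)g_2^{-1}$ can be made any function of $u$ with values in the span of the $e_i$. The same holds for $g_1^{-1}\partial_yg_1$. Every $A=A_1(v)+A_2(u)$ is thus realised by exact solutions. Choose

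$$A=\mathbb 1-\frac12\int_{-v}^{u}\mathsf K(\sigma)\,d\sigma,$$

with $\mathsf K(\sigma)$ symmetric and positive. On $C$ we have $\rho=1$ and $\kappa=\langle\mathsf K\rangle$.

For $\mathsf K=\kappa_0\mathbb 1$ we get $A=(1-\kappa_0\tau)\mathbb 1$. The triangle $\Delta$ contains a focal point exactly when $\kappa_0L\ge2$, which is (22). On $\mathbb R\times SU(2)$, with $a,b=\frac12(e_0\pm e_3)$, the rotation $\Lambda_\pm=\pm\frac12H_\pm$ of this congruence is non-zero.

For general $\mathsf K(\sigma)$ the matrix $\hat J_+=-\frac12\mathsf K(u)A^{-1}$ need not be symmetric, so the shear unlocks the rotation. Its eigenvalues are nevertheless real, because $\mathsf K$ is positive and $A$ is symmetric. Theorem 4 applies with $\beta=0$.

The remaining examples have $H=0$ and

$$ds^2=-du\,dv+h_{ij}(u,v)\,dy^idy^j.\tag{29}$$

The surfaces $y=\text{const}$ are totally geodesic and have $\Lambda_\pm=0$. For $h=f(\tau)^2\mathbb 1$ we find $\Theta_\pm=(f'/2f)\mathbb 1$ and $\mathcal R=-(f''/4f)\mathbb 1$. The trigonometric and hyperbolic choices of $f$ show that neither (23) nor (25) can be lowered.

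Next take $h=\operatorname{diag}(e^{-2cu},e^{-2cv},1,\dots,1)$ with $c>0$ and $k\ge2$. Then $\mathcal R=0$, $\Theta_\pm\le0$ and $\theta_\pm=-c$, while $\rho=1$ on $C$. There is no focal point, however long $C$ is. The geometric mean in (22) therefore cannot be replaced by the arithmetic mean, which is the expansion. The same example excludes every power mean of positive exponent, with any constant on the right side.

Nor can $S\ge0$ be weakened to $\operatorname{tr}S\ge0$. Take $k=2$ and

$$h=e^{-2\tau-2\tau^2}\,O(17\sigma)\operatorname{diag}\big(e^{2\tau^2},e^{-2\tau^2}\big)\,O(17\sigma)^T,$$

where $O(\chi)$ is the rotation through the angle $\chi$. At $\tau=0$ we have $\rho=1$ and $\Theta_\pm=-\frac12\mathbb 1$. Further, $\operatorname{tr}\Sigma_\tau^2=8\tau^2$ and $\operatorname{tr}\Sigma_\sigma^2=2\cdot17^2\sinh^2(2\tau^2)$. Equation (12) gives

$$2\operatorname{tr}S=1-4\tau-8\tau^2+289\sinh^2(2\tau^2).$$

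For $0\le\tau\le\frac16$ the first three terms have a positive sum. For $\tau\ge\frac16$ we have $4\tau+8\tau^2\le1152\,\tau^4$, whereas the last term is at least $1156\,\tau^4$. So $\operatorname{tr}S>0$ for all $\tau\ge0$, and yet $\rho=e^{-\tau-\tau^2}$ never vanishes.

## VI. CONCLUDING REMARKS

We have shown that the indefinite shear term in the generalised Raychaudhuri equation does not prevent a focusing theorem for strings. The exact scalar equation of the shear-free case survives as the inequality (21), in any dimension and for any Kalb–Ramond field. The examples show that the constant, the geometric mean and the matrix form of the curvature condition are all needed.

The main limitation concerns the rotation. As was noted in [2] for $H=0$, vanishing rotation is not in general preserved by the evolution. Our conditions on it must therefore hold in the region considered. For an arbitrary congruence which meets the initial and curvature conditions, the theorems give an alternative: either it focuses, or its rotation becomes large enough to violate the stated hypotheses.

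Two problems remain open. The proof relies on the two null directions of a string worldsheet, and it does not extend as it stands to higher membranes. Also, a focal point is a singularity of the congruence and not of spacetime. Passing from it to an incompleteness theorem would require a substitute for the length-maximising property of timelike geodesics.
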